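\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mdframed}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{innerthm}{Theorem}
\newenvironment{introthm}[1]
  {\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\td}{\tilde{d}}
\newcommand{\tw}{\tilde{w}}
\newcommand{\tl}{\tilde{\ell}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\MST}{\mathsf{MST}}
\newcommand{\cor}{\textsc{Corrupt}}
\newcommand{\E}{\mathbb{E}}

\title{Short Proofs for Clustering and MST\\ with Strong and Weak Distance Oracles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The main theorem of Bateni, Dharangutte, Jayaram and Wang states that $k$-center,
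$k$-median and $k$-means can be approximated within a constant factor using
$\tO(k)$ queries to an exact distance oracle, given a second oracle that is
corrupted on a random set of pairs. We treat all three objectives with one
sampling loop and two short lemmas, without guessing the optimum.

For $k$-median and $k$-means our proof holds in the original model, where the
adversary knows all corrupted pairs in advance. For $k$-center it holds against
an adversary who learns which pairs are corrupted only as they are queried. Some
restriction is necessary: we show that the $k$-center statement is false for the
stronger adversary. We also give a half-page proof of the same authors'
$O(\sqrt{\log n})$ approximation for minimum spanning tree, at full strength.
\end{abstract}

\section{Introduction}

Distances between data points often come from two sources, one accurate and
expensive, the other cheap and sometimes wrong. Bateni, Dharangutte, Jayaram and
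Wang~\cite{BDJW} formalized this as the \emph{weak-strong oracle model}. An
unknown metric space $(\cX,d)$ on $n$ points is accessed as follows.

\begin{itemize}
\item \textbf{Weak oracle.} Each pair belongs to a set $\cor$ independently with
probability $\delta$. A query to $\{x,y\}$ returns a value $\td(x,y)$, which is
chosen by an adversary if the pair is in $\cor$ and equals $d(x,y)$ otherwise.
Repeating a query gives the same answer.
\item \textbf{Strong oracle.} \emph{Point queries} to a set of points reveal all
true distances within the set. An \emph{edge query} reveals one true distance.
\end{itemize}

Their main theorem gives constant-factor clustering algorithms with $\tO(k)$
point queries. Its proof uses two different algorithms, one for $k$-center and
one for $k$-median and $k$-means, and each searches for the optimal cost. Both
estimate a distance by the median of weak answers to $\Theta(\log n)$ nearby
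\emph{witnesses}. This estimate is analyzed for a fixed set of witnesses, but the
witnesses actually used depend on earlier weak answers. An adversary who knows
$\cor$ can therefore influence their choice. We ask:

\begin{center}
\emph{Is there one short proof for all three objectives, and against which
adversary does it hold?}
\end{center}

\subsection{Contributions}

We call the adversary \emph{informed} if it knows all of $\cor$ in advance, as
in~\cite{BDJW}, and \emph{online} if it knows only which of the pairs queried so
far are corrupted.

\paragraph{Clustering.} Our main result is a short proof of the following.

\begin{introthm}{\ref{thm:main}}[Clustering Upper Bounds]
With $\tO(k)$ point queries (or $\tO(k^2)$ edge queries) and $\tO(nk)$ time, one
can compute with high probability an $O(1)$ approximation to $k$-median and
$k$-means against either adversary, and an $8$ approximation to $k$-center
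against an online adversary.
\end{introthm}

The algorithm samples, discards the points that appear closest to the sample,
and repeats. The analysis compares the discarding threshold with an order
statistic of the optimal costs, and this one comparison serves all three
objectives. It needs no search over the optimum, no decomposition into annuli,
and no concentration bounds for dependent variables. One extra line in the
algorithm defeats the informed adversary.

The query and time bounds are at least as good as those of~\cite{BDJW}, and the
ratio $8$ improves on their $14+\varepsilon$. In one respect
Theorem~\ref{thm:main} is weaker than their statement: it does not cover
$k$-center against an informed adversary. That case is false.

\begin{introthm}{\ref{thm:lb}}[$k$-Center Lower Bound]
For every fixed $k\ge 11$, a $(k/11)$ approximation to $k$-center against an
informed adversary requires $\Omega(n^{1/(k-1)}/\log n)$ strong queries.
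\end{introthm}

Taking $k$ to be a large constant rules out any absolute constant ratio with
$\tO(k)$ queries. This contradicts the $k$-center guarantees of~\cite{BDJW}
and~\cite{FJV} as stated for the informed adversary. The proof of
Theorem~\ref{thm:main} does not use Theorem~\ref{thm:lb}.

\paragraph{Minimum Spanning Tree.} We also reprove the other upper bound
of~\cite{BDJW}. Windows along a fixed tour replace its multi-level ball carving,
its good and bad points, and its degree reduction.

\begin{introthm}{\ref{thm:mst}}
If $\td$ is a metric, the weak oracle alone yields an expected
$O(\sqrt{\log n})$ approximation to the minimum spanning tree, against an
informed adversary.
\end{introthm}

\subsection{Other Related Work}

The median estimator is from~\cite{BDJW}, whose $k$-center algorithm also samples
recursively. We use the estimator in the form given by Pradhan, Bhattacharya and
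Jaiswal~\cite{PBJ}, who adapt $k$-means++ to this model and obtain a constant
approximation with constant probability. Our loop is the successive sampling of
Mettu and Plaxton~\cite{MP04}, and the final reduction to a weighted instance is
that of Guha, Mishra, Motwani and O'Callaghan~\cite{GMMO}. What we add is the
common analysis with estimated distances and the treatment of the informed
adversary.

Friggstad, Jamshidian and Vakilian~\cite{FJV} give a simple algorithm for
$k$-center alone, which makes one greedy pass for each guess of the radius. Its
stated ratio $6+\varepsilon$ and query bound $O(k\log n\log\log n)$ are better
than ours. In our proof, $k$-center takes a few more lines once $k$-median is
done. Braverman et al.~\cite{fair} build coresets in this model, and Raychaudhury
et al.~\cite{REGS} cluster using noisy comparisons of distances.

Anand, Gupta, Jayaram, Lee and Vakilian~\cite{AGJLV} study spanning trees when
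$\td$ need not be a metric. Shortcutting to a path and the detour argument behind
inequality~\eqref{eq:repair} appear in their work. The window argument that gives
the factor $\sqrt{\log n}$ is our addition.

\section{Preliminaries}

Both adversaries know $d$. An \emph{informed} adversary sees $\cor$ and then
fixes $\td$ before the algorithm starts. An \emph{online} adversary chooses each
corrupted value when it is first queried. It may use the entire past, but not the
status of unqueried pairs or the algorithm's future coins. This includes any
table of wrong values chosen independently of $\cor$. As in~\cite{BDJW}, either
adversary may report the true value on a corrupted pair, and the aspect ratio of
$d$ is polynomial in $n$.

A clustering consists of at most $k$ centers in $\cX$ and an assignment of every
point to a center. Its cost is the largest assigned distance ($k$-center), or the
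sum of the $q$-th powers of these distances ($q=1$ for $k$-median, $q=2$ for
$k$-means). Apart from the Chernoff and Hoeffding bounds, the clustering proof
uses one outside result, which concerns fully known metrics.

\begin{fact}[\cite{MP03}; see also~\cite{MP04,DS}]\label{fact:offline}
Given all distances among $N\le n$ weighted points of a metric space, with
weights and aspect ratio polynomial in $n$, one can compute an $O(1)$
approximation to weighted $k$-median or $k$-means in $\tO(N^2)$ time.
\end{fact}

\textbf{Notation.} The notation $\tO$ hides powers of $\log n$, and ``with high
probability'' means with probability $1-1/\mathrm{poly}(n)$. Ties are broken by a
fixed order on $\cX$. For a set of edges $F$, we write $w(F)$ and $\tw(F)$ for
its length under $d$ and $\td$.

\section{$k$-Clustering in the Weak-Strong Oracle Model}

\begin{theorem}\label{thm:main}
Fix $\delta<1/2$. There is an algorithm that, with high probability, uses
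$O(k\log^2 n)$ strong point queries (or $\tO(k^2)$ edge queries), $O(nk\log n)$
weak queries and $\tO(nk)$ time, and computes
\begin{enumerate}
\item[(i)] an $O(1)$ approximation to $k$-median or $k$-means, against an
informed or an online adversary;
\item[(ii)] an $8$ approximation to $k$-center, against an online adversary.
\end{enumerate}
\end{theorem}

We map every point $x$ to a strongly queried point $\varphi(x)$, and then cluster
the queried points. Let $h=\Theta(\log n)$ be an odd integer, with a large enough
constant depending on $\delta$. Put $n_i=16^i\cdot 64kh$, and let $L\ge0$ be the
least integer with $n_L\ge n$. Rounds count down from $L$, and at most $n_i$
points remain when round $i$ begins.

\begin{mdframed}
\textbf{Algorithm 1: Sample and discard.}
Start with $U=\cX$, $A=\emptyset$ and $T=0$. For $i=L,\dots,1$:
\begin{enumerate}
\item Form $S$ by sampling each point of $U$ independently with probability
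$16^{-i}$. Strongly query $S$, set $\varphi(s)=s$ for $s\in S$, and delete $S$
from $U$.
\item For $s\in S$, let $W_s$ be the $h$ points of $S$ nearest to $s$, including
$s$, and let $r_s=\max_{y\in W_s}d(s,y)$. If $|S|<h$, skip all of $S$.
\item \emph{Guard, used only against an informed adversary:} skip every $s\in S$
for which some $a\in A$ has $d(s,a)\le T+r_s$.
\item For $x\in U$, let $\rho(x)$ be the minimum of
\[ \rho(x,s)=r_s+\mathrm{median}\{\td(x,y): y\in W_s\} \]
over all $s\in A$ and all unskipped $s\in S$ (with $\min\emptyset=\infty$).
\item Keep the $n_{i-1}$ points of $U$ with largest $\rho$, or all of them if
there are fewer. \emph{Discard} every other $x$: let $\varphi(x)$ be its
minimizer, add $\varphi(x)$ to $A$, and set $T\leftarrow\max\{T,\rho(x)\}$.
\end{enumerate}
Finally, strongly query each remaining $x\in U$ and set $\varphi(x)=x$.
\end{mdframed}

\paragraph{The analysis.} Call the estimate $\rho(x,s)$ \emph{reliable} if fewer
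than half of the pairs $\{x,y\}$ with $y\in W_s$ are corrupted. The median then
lies between two true distances from $x$ to $W_s$, each within $r_s$ of $d(x,s)$.
Hence
\begin{equation}\label{eq:est}
\max\{r_s,\ d(x,s)\}\ \le\ \rho(x,s)\ \le\ d(x,s)+2r_s .
\end{equation}
In particular, as long as all estimates have been reliable,
\begin{equation}\label{eq:inv}
d(y,\varphi(y))\le T \text{ for every discarded } y,
\qquad r_a\le T \text{ for every } a\in A.
\end{equation}

\begin{lemma}\label{lem:reliable}
With high probability, every estimate is reliable.
\end{lemma}

\begin{proof}
By Hoeffding's bound, among $h$ pairs chosen independently of their corruption
status, a majority is corrupted with probability at most
$e^{-2(1/2-\delta)^2h}\le n^{-4}$. There are at most $n^2$ choices of $(x,s)$, so
it suffices to establish this independence.

\emph{Online adversary.} When $S$ is drawn, every weak query made so far has an
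endpoint in an earlier sample, and those points have left $U$. So the status of
the pairs between $S$ and the rest of $U$ is independent of the past, and hence
of the sets $W_s$.

\emph{Informed adversary.} Toss the sampling coins of all points for all rounds
in advance, and let $R_i$ be the set of points whose first success is in round
$i$. The sample in round $i$ is then $S=R_i\cap U$. For $s\in R_i$, let $W_s^*$
be the $h$ points of $R_i$ nearest to $s$, when $|R_i|\ge h$. These sets are
independent of $\cor$. So with high probability, for every $s$ and every
$x\notin W_s^*$, fewer than half of the pairs between $x$ and $W^*_s$ are
corrupted.

We show by induction over the rounds that $W_s=W_s^*$ for every unskipped $s$.
If not, $W_s^*$ contains a point $y\in R_i\setminus S$, and $d(s,y)\le r_s$.
Since $y\in R_i$, it was not sampled earlier, so it was discarded earlier. By
induction \eqref{eq:inv} applies, and $d(s,\varphi(y))\le r_s+T$. The guard would
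then have skipped $s$.
\end{proof}

Fix an optimal solution for the objective at hand, and let $o(x)$ be the distance
from $x$ to its center. Let $\tau_i$ be the $(n_{i-1}/2)$-th largest value of
$o$, so that $\tau_L\le\dots\le\tau_1$. Let $T_i$ be the value of $T$ after round
$i$, with $T_{L+1}=0$.

\begin{lemma}\label{lem:threshold}
With high probability, for all $1\le i\le L$ we have $T_i\le6\tau_i$ without the
guard, and $T_i\le 6\tau_i+3T_{i+1}$ with it.
\end{lemma}

\begin{proof}
Assume the event of Lemma~\ref{lem:reliable}. At the start of round $i$, define
the \emph{core} of an optimal cluster to be its $n_{i-1}/(2k)=2h\cdot16^i$ points
in $U$ with smallest $o$, or all its points in $U$ if there are fewer. A core of
full size receives $2h$ samples in expectation. By the Chernoff bound, with high
probability every such core in every round receives at least $h$.

Let $x\in U$ lie outside the cores. The core of its cluster is full, so $h$
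sampled points lie within $o(x)$ of its optimal center. Any one of them, $s$, has
$d(x,s)\le2o(x)$ and $r_s\le2o(x)$. If $s$ is not skipped, \eqref{eq:est} gives
$\rho(x)\le6o(x)$. If $s$ is skipped because of $a\in A$, then \eqref{eq:est} and
\eqref{eq:inv} give
\[
\rho(x)\le d(x,s)+d(s,a)+2r_a\le 4o(x)+3T_{i+1}.
\]
At most $n_{i-1}/2$ points lie in cores, and fewer than $n_{i-1}/2$ points have
$o(x)>\tau_i$. So fewer than $n_{i-1}$ points have $\rho(x)$ above the claimed
bound, and Step~5 keeps all of them. The old value $T_{i+1}$ also satisfies the
bound (without the guard, by induction and $\tau_{i+1}\le\tau_i$).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Q$ be the set of strongly queried points. We cluster $Q$ and assign each $x$
to the center of $\varphi(x)$.

\emph{$k$-center.} Lemma~\ref{lem:threshold} and \eqref{eq:inv} give
$d(x,\varphi(x))\le6\,\OPT$ for all $x$. Choose $k$ centers in $Q$ by
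farthest-first traversal~\cite{Gon}. They cover $Q$ within $2\,\OPT$, since no
$k+1$ points are pairwise more than $2\,\OPT$ apart. The total cost is at most
$8\,\OPT$.

\emph{$k$-median and $k$-means.} For a sequence $u$ write
$\|u\|=(\sum_{i=1}^L n_iu_i^q)^{1/q}$. Since $n_i=n_{i+1}/16$,
Lemma~\ref{lem:threshold} and Minkowski's inequality give
\[
\|T\|\le6\|\tau\|+3\cdot16^{-1/q}\|T\|\le 6\|\tau\|+\tfrac34\|T\|,
\qquad\text{so}\qquad \|T\|\le24\|\tau\|.
\]
Rank the points by decreasing $o$. The $n_i/64$ points with rank in
$(n_{i-1}/4,\,n_{i-1}/2]$ have $o\ge\tau_i$, and these ranges are disjoint for
different $i$. Thus $\|\tau\|^q\le64\,\OPT$. Round $i$ discards at most $n_i$
points, each within $T_i$ of its image, so
\[
M:=\Big(\sum_x d(x,\varphi(x))^q\Big)^{1/q}\le\|T\|=O(\OPT^{1/q}).
\]
Give $y\in Q$ the weight $|\varphi^{-1}(y)|$. Moving each optimal center to its
nearest point in $Q$ at most doubles its distance to any point of $Q$. So the
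weighted instance has a solution whose cost has $q$-th root at most
$2(M+\OPT^{1/q})$. Apply Fact~\ref{fact:offline}. By Minkowski's inequality, the
$q$-th root of the final cost is at most $M+O(M+\OPT^{1/q})=O(\OPT^{1/q})$.

\emph{Queries and time.} Each sample has expected size at most $n_0$, and size at
most $2n_0$ with high probability. Hence $|Q|\le(2L+1)n_0=O(k\log^2n)$, and
$|Q|^2$ edge queries can replace the point queries. Round $i$ compares at most
$n_i$ points with at most $2n_0(L-i+1)$ sampled points. These products sum to
$O(nn_0)=O(nk\log n)$, which bounds the number of weak queries. Computing the
medians costs a further factor $h$ in time. The remaining work takes
$\tO(n+|Q|^2)=\tO(nk)$ time, because $|Q|\le n$.
\end{proof}

\section{Metric Minimum Spanning Tree}

Let $\MST$ be the length of a minimum spanning tree under $d$.

\begin{theorem}\label{thm:mst}
Fix $\delta<1$ and suppose that $\td$ is a metric. Let $P$ be the Hamiltonian
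path given by a preorder traversal of a minimum spanning tree of $\td$. Then $P$
is computed in $O(n^2)$ time with no strong queries, and
$\E[w(P)]=O(\sqrt{\log n})\cdot\MST$ against an informed adversary.
\end{theorem}

\begin{proof}
Fix a Hamiltonian cycle $H=(v_1,\dots,v_n)$ with $w(H)\le2\,\MST$ that depends
only on $d$. Indices are taken modulo $n$. Choose an integer $b=O(\sqrt{\log n})$
with $\delta^{b^2}\le n^{-3}$, and call $B_i=\{v_i,\dots,v_{i+b-1}\}$ a
\emph{window}. Every spanning tree has length at most $n\cdot\MST$, so we may
assume that $n$ is large. Let $J_i$ be the least $j\in\{2,\dots,n-1\}$ such that
the pairs from $v_{i+j}$ to both $v_i$ and $v_{i+1}$ are uncorrupted, or $\infty$
if there is none.

Let $\mathcal{E}$ be the event that every $J_i$ is finite and every two disjoint
windows are joined by an uncorrupted pair. With $\gamma=1-(1-\delta)^2$, it fails
with probability at most $n\gamma^{n-2}+n^2\delta^{b^2}=O(1/n)$. So its failure
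contributes $O(\MST)$ to $\E[w(P)]$.

On $\mathcal{E}$, a detour through $v_{i+J_i}$ gives
$\td(v_i,v_{i+1})\le2\sum_{0\le l<J_i}d(v_{i+l},v_{i+l+1})$. Since
$\Pr[J_i>l]=\gamma^{l-1}$ for $1\le l<n$, summing over $i$ yields
\begin{equation}\label{eq:repair}
\E[\mathbf{1}_{\mathcal{E}}\,\tw(H)]\le2\Big(1+\frac1{1-\gamma}\Big)w(H)=O(\MST).
\end{equation}

Let $\lambda_i$ be the sum of $d+\td$ over the $b-1$ edges of $H$ inside $B_i$.
On $\mathcal{E}$, for any $i,j$ there are $y\in B_i$ and $z\in B_j$ with
$d(y,z)=\td(y,z)$; if the windows meet, take $y=z$. The triangle inequality for
$d$, and then for $\td$, gives
\[
d(v_i,v_j)\le d(v_i,y)+\td(y,z)+d(z,v_j)\le\td(v_i,v_j)+\lambda_i+\lambda_j .
\]
Sum this over the edges of $P$. The path has maximum degree two, and
$\tw(P)\le2\tw(H)$ because $H$ contains a spanning tree. So on $\mathcal{E}$,
\[
w(P)\le\tw(P)+2\sum_i\lambda_i\le2b\,\big(w(H)+\tw(H)\big),
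\]
and \eqref{eq:repair} finishes the proof.
\end{proof}

\section{Lower Bound for $k$-Center}

This section explains the restriction in Theorem~\ref{thm:main}(ii). Our guard
lets the threshold triple in each round. A sum of costs can absorb this, because
the number of points falls faster, but a maximum cannot. We show that no other
algorithm avoids an unbounded loss.

\begin{theorem}\label{thm:lb}
Let $\delta=1/3$ and fix $k\ge11$. Any algorithm that finds a $(k/11)$
approximation to $k$-center with probability at least $1/2$ against an informed
adversary makes $\Omega(n^{1/(k-1)}/\log n)$ strong point or edge queries. This
holds with unlimited weak queries and aspect ratio $O(k)$.
\end{theorem}

The instance is a chain of rapidly shrinking clusters and one outlier. Each point
whose weak distance would betray the outlier is disguised as a member of the
preceding, much larger cluster. Put $t=k-1$, $\theta=n^{-1/t}$ and $D=t+5.5$, and
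take $n$ large enough that $\theta\le1/18$.

\begin{mdframed}
\textbf{The true metric.} Choose $x^*\in\cX$ uniformly. Give every other point an
independent \emph{level} $\ell(z)\in\{1,\dots,t\}$, with
$\Pr[\ell(z)=j]=\theta^{j-1}/Z$ for a normalizing constant $Z\in[1,2]$. For
distinct $y,z\ne x^*$, set
\[
d(y,z)=|\ell(y)-\ell(z)|+\xi_{yz},\qquad d(x^*,z)=t-1+\xi_{x^*z}.
\]
The $\xi$'s are independent and uniform on $\{6,\dots,11\}$, except that
$\xi_{x^*z}=6.5$, and hence $d(x^*,z)=D$, when $\ell(z)\ge2$.
\end{mdframed}

This is a metric, being the sum of a pseudometric and a symmetric function with
values in $[6,12]$. Opening $x^*$ and one point of each level costs at most $11$.
Every solution that does not open $x^*$ costs at least $t+5>k$.

Now draw $\cor$. Call $z\ne x^*$ \emph{hidden} if $\ell(z)\ge2$ and $\{x^*,z\}$
is uncorrupted. Its \emph{apparent level} $\tl(z)$ is $\ell(z)-1$ if it is
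hidden, and $\ell(z)$ otherwise. Put $\tl(x^*)=t$ and $V=\{y:\tl(y)=t\}$. For
$z\neq x^*$ let $p_j=\Pr[z\text{ is hidden}\mid\tl(z)=j]$. Then $p_t=0$, and for
$j<t$,
\[
p_j\le\frac{(2/3)\,\theta^{j}}{(1/3)\,\theta^{j-1}}=2\theta\le\frac19 .
\]

\begin{mdframed}
\textbf{The weak oracle.} For a pair with $g=|\tl(y)-\tl(z)|$, let $\nu_{yz}$ be
uniform on $\{g+5,\dots,g+12\}$. If $y\in V$ and $z\notin V$, let $\mu_{yz}$ be
the law that gives $D$ with probability $p_{\tl(z)}$ and otherwise samples from
$\nu_{yz}$. If both or neither of the points are in $V$, let $\mu_{yz}=\nu_{yz}$.
Let $\pi_{yz}$ be the law of $d(y,z)$ given $x^*$ and $\ell$. On each corrupted
pair, independently draw $\td(y,z)$ from
\[
\begin{cases}
3\mu_{yz}-2\pi_{yz}&\text{if } y,z\ne x^*,\\
3\nu_{yz}-2\pi_{yz}&\text{if } y=x^*\text{ and }\ell(z)=1,\\
\nu_{yz}&\text{if } y=x^*\text{ and }\ell(z)\ge2.
\end{cases}
\]
\end{mdframed}

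These are probability laws. In the first two cases $\pi_{yz}$ is uniform on six
of the eight values in the support of $\nu_{yz}$. Both $\mu_{yz}$ and $\nu_{yz}$
give each of these values mass at least $\frac89\cdot\frac18=\frac23\cdot\frac16$.

\begin{lemma}\label{lem:uniform}
Given $(x^*,\tl)$, the values $\td(y,z)$ are independent with laws $\mu_{yz}$.
Given $(\tl,\td)$, the point $x^*$ is uniform on $V$.
\end{lemma}

\begin{proof}
Condition first on $x^*$, $\ell$ and the set of hidden points. The values of
$\td$ are then independent. A pair avoiding $x^*$ is still corrupted with
probability $1/3$, so its law is
$\frac23\pi_{yz}+\frac13(3\mu_{yz}-2\pi_{yz})=\mu_{yz}$. In the same way,
$\td(x^*,z)$ has law $\nu_{x^*z}$ if $\ell(z)=1$. If $\ell(z)\ge2$, it equals $D$
when $z$ is hidden and has law $\nu_{x^*z}$ otherwise. Given only $(x^*,\tl)$,
the points $z$ are hidden independently with probabilities $p_{\tl(z)}$. This
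proves the first claim.

The apparent levels of the points other than $x^*$ are i.i.d., so $x^*$ is
uniform on $V$ given $\tl$. The laws $\mu_{yz}$ depend only on $\tl$, so also
conditioning on $\td$ does not change this.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Say that $z$ \emph{exposes} $y\in V$ if $z=y$ or $\td(y,z)=D$. The points that
expose $x^*$ are exactly $x^*$ and the hidden points.

The variable $|V|-1$ is binomial with $n-1$ trials and success probability
$\theta^{t-1}/(3Z)$, and $n\theta^{t-1}=1/\theta$. So
$1/(7\theta)\le|V|\le1/\theta$ with probability $1-o(1)$. In that case, by
Lemma~\ref{lem:uniform}, each $z\notin V$ exposes a binomial number of points
with mean at most $2$, while each $z\in V$ exposes only itself. Hence, with
probability $1-o(1)$, no point exposes more than $\log n$ points.

Condition on such a pair $(\tl,\td)$. If neither $y$ nor $z$ exposes $x^*$, their
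true and apparent levels agree. Given $x^*$, the distances $d(y,z)$ for these
pairs are therefore independent, each with a law determined by $\tl(y)$,
$\tl(z)$ and $\td(y,z)$. Let $d^0$ be a table drawn independently from these laws
for \emph{all} pairs. We can couple it with $d$ so that $d^0$ is independent of
$x^*$, and $d^0=d$ on every pair in which neither point exposes $x^*$.

Run the algorithm for at most $m$ point queries, answering them from $d^0$. It
queries or opens at most $m+k$ points, and these are independent of $x^*$. By
Lemma~\ref{lem:uniform}, one of them exposes $x^*$ with probability at most
$7\theta(m+k)\log n$. If none does, the real run is identical and does not open
$x^*$, so its ratio exceeds $k/11$.

For $m\le n^{1/t}/(20\log n)$, the algorithm thus succeeds with probability at
most $7/20+o(1)<1/2$. By averaging, the same holds for some fixed metric $d$.
Finally, an edge query can be simulated by two point queries.
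\end{proof}

\end{document}
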